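\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\proof}{\noindent{\bf Proof.\ \ }}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1.\ \ }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\des}{\mathrm{des}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\LL}{{\cal L}}

\begin{document}
\title{Stochastic interlacing and Hoeffding's theorem\\
for the descents of an arbitrary poset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lattice points in the dilates of the order polytope of an $n$-element
poset $P$ are enumerated by the distribution of the number $D_P$ of descents
of a uniform random linear extension of $P$. Neggers conjectured, in effect,
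that $D_P$ is distributed as the number of successes in independent trials.
The conjecture is false. We show that two principal probabilistic
consequences of real and interlacing zeros nevertheless hold for every
naturally labeled poset. First, deleting a maximal element lowers $D_P$ by
$0$ or $1$ under a suitable coupling. Second, $D_P$ is dominated in convex
order by the binomial distribution with $n-1$ trials and the same mean. We
obtain Chernoff bounds for descents and the major index, a lower bound for
every coefficient of the $P$-Eulerian polynomial, and inequalities for
Ehrhart polynomials and plane partitions.
\end{abstract}

\section{Introduction}

Let $P$ be a poset with $n$ elements, and fix a \emph{natural labeling},
that is, an order-preserving bijection $\omega:P\to[n]=\{1,\dots,n\}$. We
write linear extensions of $P$ as words $\pi=\pi_1\cdots\pi_n$. Let $\LL(P)$
be the set of them, and $e(P)$ their number. Put
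$\Des(\pi):=\{i:\omega(\pi_i)>\omega(\pi_{i+1})\}$ and
$\des(\pi):=\#\Des(\pi)$. This paper concerns the \emph{$P$-Eulerian
polynomial}
$$
W_P(z):=\sum_{\pi\in\LL(P)}z^{\des(\pi)}=e(P)\,E\,z^{D_P},
$$
where $D_P$ is the number of descents of a uniform random element of
$\LL(P)$. It does not depend on $\omega$. It is the $h^*$-polynomial of the
order polytope of $P$: by a theorem of Stanley \cite{stanley}, the number of
order-preserving maps $P\to\{0,1,\dots,x\}$ is
\begin{equation}\label{count}
N_P(x)=\sum_{\pi\in\LL(P)}\binom{x+n-\des(\pi)}{n}.
\end{equation}
Pitman and Stanley \cite[\S3]{ps} extended (\ref{count}) to sections of
order cones. In their formula the linear extensions give the volume, and the
descents account for the difference between the volume and the number of
lattice points. Our subject is the distribution of this correction in the
basic case (\ref{count}).

For instance, the poset on $[4]$ with relations $1<3$, $2<3$, $2<4$ has
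linear extensions $1234$, $1243$, $2134$, $2143$, $2413$, and
\begin{equation}\label{small}
W_P(z)=1+3z+z^2,\qquad W_{P-3}(z)=1+2z,\qquad W_{P-4}(z)=1+z .
\end{equation}
Here $W_P$ has real zeros, and the zero of each of the smaller polynomials
lies between them. Neggers \cite{neggers} conjectured that $W_P$ always has
only real zeros, and Stanley extended the conjecture to arbitrary labelings
(see \cite{brenti}). This is true for disjoint unions of chains
\cite{simion} and for series-parallel posets \cite{wagner}. It was disproved
for arbitrary labelings by Br\"and\'en \cite{branden} and for natural
labelings by Stembridge \cite{stembridge}, and it fails even for skew shapes
with two rows \cite{tworow}.

The conjecture would have had strong consequences. A distribution whose
generating polynomial has only real zeros is that of the number of successes
in independent trials. By a theorem of Hoeffding \cite{h56}, it is therefore
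less spread out than the binomial distribution with the same mean. See
Pitman \cite{pitman} for the resulting bounds, and Braun et al.\
\cite{braun} for their application to real-rooted $h^*$-polynomials. If the
zeros of two such polynomials interlace, then the two random variables can
be coupled so as to differ by $0$ or $1$. Our main results are that both
conclusions hold for every poset.

\begin{theorem}\label{interlace}
Let $a$ be a maximal or a minimal element of a finite poset $P$. Then $D_P$
and $D_{P-a}$ can be defined on one probability space so that
$$
D_{P-a}\le D_P\le D_{P-a}+1 .
$$
\end{theorem}

\begin{theorem}\label{hoeffding}
Let $P$ be a poset with $n\ge2$ elements, and let $p:=E D_P/(n-1)$. Then for
every convex function $\varphi$
\begin{equation}\label{cx}
E\,\varphi(D_P)\le\sum_{k=0}^{n-1}\varphi(k)\binom{n-1}{k}p^k(1-p)^{n-1-k}.
\end{equation}
In particular, $\Var\,D_P\le(n-1)p(1-p)\le\min\{ED_P,\,(n-1)/4\}$.
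\end{theorem}

Nothing like (\ref{cx}) holds for general lattice polytopes with regular
unimodular triangulations. The simplex whose vertices are the $n$ unit
vectors and $(-1,\dots,-1)$ has $h^*$-polynomial $1+z+\cdots+z^n$, and so
has variance of order $n^2$.

The coefficients of $W_P$ are still conjectured to be unimodal, and even
log-concave. Unimodality was proved for graded posets by Reiner and Welker
\cite{rw}, while Ferroni \cite{ferroni} has disproved the corresponding
conjecture for polytopes with regular flag unimodular triangulations. We do
not settle the unimodality conjecture. We do obtain the following limit on
the depth of a possible valley.

\begin{theorem}\label{valley}
For every poset $P$ with $n\ge1$ elements and every integer $k$,
$$
\Pr(D_P=k)\ge\sqrt{2/n}\;\Pr(D_P<k)\,\Pr(D_P>k).
$$
\end{theorem}

For an antichain, $D_P$ has the Eulerian distribution, with variance
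$(n+1)/12$. So the orders of magnitude $n$ and $n^{-1/2}$ in Theorems
\ref{hoeffding} and \ref{valley} cannot be improved.

All three theorems come from one stochastic inequality for whole descent
sets, Theorem \ref{main} in Section \ref{sec:main}. Section \ref{sec:half}
sets up a recursion on the last letter of $\pi$, of the kind used to prove
that zeros interlace (see e.g.\ \cite{sv}). Stochastic inequalities cannot
simply be added along this recursion, since the two sides are mixtures with
different weights. Section \ref{sec:fish} corrects the weights by means of a
correlation inequality of Fishburn \cite{fishburn}. Theorem \ref{hoeffding}
is proved in Section \ref{sec:trials}, in a form that also covers the major
index, and Theorem \ref{valley} in Section \ref{sec:valley}. Section
\ref{sec:points} returns to lattice points.

The earlier work closest in method is that of Virtanen \cite{virtanen}, who
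uses Fishburn's inequality and coupled Markov chains to compare the sets of
elements preceding a given element of $P$. Passing by induction from a
pairwise correlation inequality to all increasing functions is an idea of
Feder and Mihail \cite{fm}, and Theorem \ref{interlace} is analogous to the
stochastic covering property of Pemantle and Peres \cite{pp}. See also Adin
and Roichman \cite{ar}, where concentration of descent statistics of Young
tableaux (which correspond to a labeling that is not natural) is obtained
from character theory.

\section{Descent sets and stochastic order}\label{sec:half}

Let $M$ be the set of maximal elements of $P$, and let $S\subseteq M$. Call a
natural labeling \emph{adapted} to $S$ if the elements of $S$ have the $\#S$
largest labels. For such a labeling, let $\Des_S(\pi):=\Des(\pi)\cup\{n\}$
if $\pi_n\in S$, and $\Des_S(\pi):=\Des(\pi)$ otherwise. (Geometrically, we
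are removing from the order polytope the facets on which an element of $S$
takes the value $1$.) Let $t_1,t_2,\dots$ be indeterminates, put
$q_i:=t_1t_2\cdots t_i$, and define
$$
\Phi(P,S):=\sum_{\pi\in\LL(P)}\ \prod_{i\in\Des_S(\pi)}q_i ,
\qquad \Phi(\emptyset,\emptyset):=1 .
$$
Thus the exponent of $t_r$ counts the descents in positions $\ge r$. If $A$
is a linearly ordered set and $a\in A$, then $A_{<a}$ denotes the set of
predecessors of $a$ in $A$. Such orderings will always be auxiliary
orderings of subsets of $M$.

\begin{lemma}\label{rec}
The polynomial $\Phi(P,S)$ does not depend on the adapted labeling. If
$n\ge1$, then for every ordering of $M$ having $S$ as an initial segment,
\begin{equation}\label{recursion}
\Phi(P,S)=q_n\sum_{a\in S}\Phi(P-a,M_{<a})+\sum_{a\in M-S}\Phi(P-a,M_{<a}).
\end{equation}
\end{lemma}

\proof
Given $R\subseteq[n]$, cut $\pi$ into blocks after each position in
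$R-\{n\}$. Then $\Des_S(\pi)\subseteq R$ if and only if the labels increase
within each block and, in case $n\notin R$, the last block avoids $S$. Such
$\pi$ correspond to chains of order ideals with cardinalities $R\cup\{n\}$,
subject to the same condition on the last block. Their number does not
depend on the labeling, and the first assertion follows by
inclusion-exclusion.

Now choose a natural labeling that gives the elements of $M$, in the given
order, the labels $n,n-1,\dots$. It is adapted to $S$, and the labeling it
induces on $P-a$ is adapted to $M_{<a}$. If $\pi_n=a$, then $n-1$ is a
descent of $\pi$ exactly when $\pi_{n-1}\in M_{<a}$. This proves
(\ref{recursion}).
\qed

For disjoint $S,A\subseteq M$, order $A$ arbitrarily and set
$$
X_P(S,A):=\sum_{a\in A}\Phi(P-a,S\cup A_{<a}).
$$
If $C:=M-S-A$, then Lemma \ref{rec} gives
\begin{gather}
\Phi(P,S)=q_nX_P(\emptyset,S)+X_P(S,A)+X_P(S\cup A,C),\label{three}\\
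\Phi(P,S\cup A)-\Phi(P,S)=(q_n-1)\,X_P(S,A).\label{diff}
\end{gather}
By (\ref{diff}), $X_P(S,A)$ does not depend on the ordering of $A$. This
freedom of choice is essential in what follows.

The words ``increasing'' and ``decreasing'' are meant in the weak sense.
Write $|X|$ for the sum of the coefficients of a polynomial $X$. Call a
linear functional $\ell$ on $\mathbb{R}[t_1,t_2,\dots]$ \emph{increasing} if
$\ell(t_iu)\ge\ell(u)$ for all $i$ and all monomials $u$. The functionals
$X\mapsto\ell(uX)$ and $X\mapsto\ell(X)-c|X|$, for real $c$, are then
increasing too. For nonzero polynomials $X,Y$ with nonnegative coefficients,
write
$$
X\preceq Y\quad\mbox{if}\quad \ell(X)/|X|\le\ell(Y)/|Y|
\mbox{ for all increasing }\ell .
$$
This is the usual stochastic order between the distributions of the exponent
vectors. It is transitive. If $X\preceq Y$, then $X\preceq X+Y\preceq Y$,
and $uX\preceq uY$ for every monomial $u$. Multiplying some of the terms of
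a polynomial by a monomial can only raise it in this order. In particular,
\begin{equation}\label{mono}
\Phi(P,R)\preceq\Phi(P,R')\preceq\Phi(P,M)=q_n\Phi(P,\emptyset)
\qquad\mbox{for }R\subseteq R'\subseteq M .
\end{equation}

\begin{example}\label{ex}
For the poset in (\ref{small}) we have $M=\{3,4\}$. The two orderings of $M$
give the decompositions
$$
\Phi(P,\emptyset)=(1+q_1)+(q_2+q_3+q_1q_3)=(1+q_1+q_2)+(q_3+q_1q_3).
$$
Each has the form $U+V$ with $U\preceq V\preceq q_3U$.
\end{example}

\section{A consequence of Fishburn's inequality}\label{sec:fish}

Fishburn \cite{fishburn} (see also \cite[Theorem 3.1]{cp}) proved that for
order ideals $I,J$ of a finite poset,
$$
\frac{e(I\cup J)}{\#(I\cup J)!}\cdot\frac{e(I\cap J)}{\#(I\cap J)!}
\ \ge\ \frac{e(I)}{\#I!}\cdot\frac{e(J)}{\#J!}.
$$
For distinct $a,b\in M$ put
$$
p_a:=e(P-a)/e(P),\qquad p_{ab}:=e(P-a-b)/e(P).
$$
Thus $p_a$ is the probability that a uniform linear extension ends in $a$.
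Taking $I=P-a$ and $J=P-b$ gives
\begin{equation}\label{fish}
p_{ab}\ge p_ap_b .
\end{equation}
We use this inequality only through the next lemma.

\begin{lemma}\label{weights}
Let $M$ be the disjoint union of $A$, $B_1$ and $B_2$, where $A$ and
$B:=B_1\cup B_2$ are nonempty, and let $F:=\sum_{a\in A}p_a$. There exist an
ordering of $A$, an ordering of $B$ in which $B_1$ precedes $B_2$, and
numbers $\kappa_{ab}\in[0,1]$ for $a\in A$, $b\in B$, such that with
$$
K_a:=\sum_{b\in B}\kappa_{ab}\,p_{ab}/p_a,\qquad
K_b:=\sum_{a\in A}\kappa_{ab}\,p_{ab}/p_b
$$
the following hold.
\begin{enumerate}
\item[(i)] $\kappa_{ab}$ is increasing in $a$ and decreasing in $b$, and
$\kappa_{ab}=1$ for $b\in B_1$.
\item[(ii)] On $A$, $K_a$ is decreasing and $K_a\ge1-F$.
\item[(iii)] On $B_1$, $K_b$ is increasing and $K_b\ge F$. On $B_2$,
$K_b=F$.
\end{enumerate}
\end{lemma}

\proof
Let $\psi(x):=\min\{1,\max\{0,1+x\}\}$ and $\Psi(x):=\int_{-1}^x\psi(y)\,dy$,
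so that $\Psi(x)\ge\max\{x,0\}$. For nonnegative variables $\alpha_a$
$(a\in A)$ and $\beta_b$ $(b\in B_2)$, consider
$$
\Theta:=\sum_{a\in A}\sum_{b\in B_2}p_{ab}\Psi(\alpha_a-\beta_b)
+\sum_{a\in A}\alpha_a\Big(\sum_{b\in B_1}p_{ab}-(1-F)p_a\Big)
+F\sum_{b\in B_2}p_b\beta_b .
$$
We have $1-F=\sum_{b\in B}p_b$. So by (\ref{fish}) the three terms are at
least
$$
\sum p_ap_b(\alpha_a-\beta_b),\qquad -\sum p_ap_b\alpha_a,\qquad
\sum p_ap_b\beta_b
$$
respectively, where each sum is over $A\times B_2$. Hence $\Theta\ge0$. The
orthant is a finite union of polyhedra on each of which $\Theta$ is a
polynomial of degree at most two. By the theorem of Frank and Wolfe
\cite{fw}, such a polynomial attains its infimum on any nonempty polyhedron
on which it is bounded below. So $\Theta$ has a minimum point
$(\alpha,\beta)$.

Put $\kappa_{ab}:=\psi(\alpha_a-\beta_b)$ for $b\in B_2$ and
$\kappa_{ab}:=1$ for $b\in B_1$. The function $\Theta$ is continuously
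differentiable, and at the minimum point
$$
\partial\Theta/\partial\alpha_a=p_a\big(K_a-(1-F)\big),\qquad
\partial\Theta/\partial\beta_b=p_b(F-K_b).
$$
Therefore $K_a\ge1-F$, with equality if $\alpha_a>0$. Likewise $K_b\le F$
for $b\in B_2$, with equality if $\beta_b>0$. If $b\in B_1$, or if
$b\in B_2$ and $\beta_b=0$, then $\kappa_{ab}=1$ for all $a$, so $K_b\ge F$
by (\ref{fish}). In particular $K_b=F$ throughout $B_2$.

Finally, order $A$ by increasing $\alpha_a$, breaking ties by decreasing
$K_a$. Order $B_1$ by increasing $K_b$, and $B_2$ by increasing $\beta_b$.
Then (i)--(iii) hold.
\qed

\section{Stochastic interlacing}\label{sec:main}

We now show that the behavior seen in Example \ref{ex} is general.

\begin{theorem}\label{main}
Let $S$ and $A$ be disjoint sets of maximal elements of an $n$-element poset
$P$, with $A\ne\emptyset$. Then
$$
X_P(S,A)\preceq\Phi(P,S)\qquad\mbox{and}\qquad
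\Phi(P,S\cup A)\preceq q_nX_P(S,A).
$$
\end{theorem}

\proof
We use induction on $n$. Put $C:=M-S-A$ and $B:=S\cup C$. If $B$ is empty,
as it is when $n=1$, both relations are equalities. So let $B\neq\emptyset$,
write $q:=q_{n-1}$, and set
$$
U:=X_P(S,A),\qquad V:=X_P(S\cup A,C)+qX_P(\emptyset,S).
$$
It suffices to prove that
\begin{equation}\label{core}
U\preceq V\preceq qU .
\end{equation}
Indeed, let $V'$ be defined like $V$, with $q_n=t_nq$ in place of $q$. Then
(\ref{core}) gives $U\preceq V\preceq V'\preceq t_nV\preceq q_nU$, while
$\Phi(P,S)=U+V'$ and $\Phi(P,S\cup A)=V'+q_nU$ by (\ref{three}) and
(\ref{diff}).

\medskip\noindent\emph{The induction hypothesis.}
Consider any decomposition $M=S\cup A\cup C$ with $A$ and $B$ nonempty, and
any orderings of $S$, $A$ and $C$. Order $M$ as $S,A,C$, and order $B$ as
$S,C$. For $m\in M$, $a\in A$ and $b\in B$, put
$$
H_m:=\Phi(P-m,M_{<m}),\qquad w_{ab}:=\Phi(P-a-b,A_{<a}\cup B_{<b}).
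$$
A set in a subscript will indicate summation over that set. Thus $U=H_A$ and
$V=H_C+qH_S$. Whatever the orderings, $|H_m|=e(P)p_m$ and
$|w_{ab}|=e(P)p_{ab}$.

A sum of consecutive entries in row $a$ of the matrix $(w_{ab})$ is a
polynomial $X_{P-a}(\cdot,\cdot)$, and a sum of consecutive entries in
column $b$ is a polynomial $X_{P-b}(\cdot,\cdot)$. Let $A',B'$ denote
nonempty initial segments of $A,B$, and let $A'',B''$ denote nonempty final
segments. By induction,
\begin{align*}
w_{aB'}&\preceq\Phi(P-a,A_{<a}), & \Phi(P-a,A_{<a}\cup B)&\preceq qw_{aB''},\\
w_{A'b}&\preceq\Phi(P-b,B_{<b}), & \Phi(P-b,B_{<b}\cup A)&\preceq qw_{A''b}.
\end{align*}
For $a\in A$, $s\in S$ and $c\in C$ we have $M_{<a}=A_{<a}\cup S$,
$M_{<s}=B_{<s}$ and $M_{<c}=B_{<c}\cup A$. So by (\ref{diff}), applied to
the smaller posets, these relations read
\begin{align}
w_{aB'}&\preceq H_a-(q-1)w_{aS}, & H_a+(q-1)w_{aC}&\preceq qw_{aB''},
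\label{ra}\\
w_{A's}&\preceq H_s, & H_s+(q-1)w_{As}&\preceq qw_{A''s},\label{rs}\\
w_{A'c}&\preceq H_c-(q-1)w_{Ac}, & H_c&\preceq qw_{A''c}.\label{rc}
\end{align}
They will be used with weights. A nonnegative decreasing sequence is a
nonnegative combination of indicators of initial segments. Hence if
$X_1+\cdots+X_j\preceq Y$ for every $j$, if
$\kappa_1\ge\kappa_2\ge\cdots\ge0$, and if $\ell$ is increasing, then
$$
\sum_j\kappa_j\ell(X_j)\le\Big(\sum_j\kappa_j|X_j|/|Y|\Big)\,\ell(Y).
$$
The reverse inequality holds if every final partial sum is $\succeq Y$ and
the $\kappa_j$ are nonnegative and increasing.

\medskip\noindent\emph{Proof that $V\preceq qU$.}
Fix $T:=S\cup A$, and let $S$ range over all subsets of $T$, with $A=T-S$.
The polynomial $V+qU=X_P(T,C)+qX_P(\emptyset,T)$ does not depend on $S$. Let
$\ell$ be increasing. After subtracting a multiple of $|\cdot|$ we may
assume that $\ell(V+qU)=0$, and we must then show that $\ell(V)\le0$ for
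every $S$.

Choose $S$ to maximize $v:=\ell(V)=-\ell(qU)$, and suppose that $v>0$. Then
$A$ and $B$ are nonempty. Take the orderings and weights of Lemma
\ref{weights} with $B_1=S$ and $B_2=C$. Moving an initial segment $A'$ of
$A$ into $S$ adds $qH_{A'}$ to $V$, and moving a final segment $S''$ of $S$
into $A$ subtracts $qH_{S''}$. By maximality,
$\ell(qH_{A'})\le0\le\ell(qH_{S''})$. Now $K_a-(1-F)$ is nonnegative and
decreasing on $A$, and $K_s-F$ is nonnegative and increasing on $S$.
Consequently
\begin{equation}\label{abel1}
\sum_{a\in A}K_a\ell(qH_a)\le-(1-F)v,\qquad
F\ell(H_C)+\sum_{s\in S}K_s\ell(qH_s)\ge Fv .
\end{equation}

Put $\Delta(w):=\ell(q^2w)-\ell(qw)$, which is nonnegative when $w$ has
nonnegative coefficients. The second relation in (\ref{rc}), with the
increasing weights $\kappa_{ac}$, gives
$$
F\ell(H_c)\le\sum_{a\in A}\kappa_{ac}\ell(qw_{ac}).
$$
The second relation in (\ref{rs}), with $A''=A$ and multiplied by $q$, gives
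$K_s\big(\ell(qH_s)+\Delta(w_{As})\big)\le\ell(qw_{As})+\Delta(w_{As})$.
Since $K_s\ge F$ and $\kappa_{as}=1$,
$$
K_s\ell(qH_s)\le\sum_{a\in A}\kappa_{as}\ell(qw_{as})+(1-F)\Delta(w_{As}).
$$
The first relation in (\ref{ra}), multiplied by $q$ and used with the
decreasing weights $\kappa_{ab}$, gives
$\sum_b\kappa_{ab}\ell(qw_{ab})\le K_a\big(\ell(qH_a)-\Delta(w_{aS})\big)$.
Since $K_a\ge1-F$,
$$
\sum_{b\in B}\kappa_{ab}\ell(qw_{ab})+(1-F)\Delta(w_{aS})\le K_a\ell(qH_a).
$$
Add the last three displayed inequalities over all $c$, $s$ and $a$. Every
term involving $w$ cancels, leaving
$$
F\ell(H_C)+\sum_{s\in S}K_s\ell(qH_s)\le\sum_{a\in A}K_a\ell(qH_a).
$$
With (\ref{abel1}) this gives $Fv\le-(1-F)v$, contrary to $v>0$.

\medskip\noindent\emph{Proof that $U\preceq V$.}
This time fix $S$, and let $A$ range over all subsets of $M-S$. Then $U+V$
does not depend on $A$. Let $\ell$ be increasing with $\ell(U+V)=0$, choose
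$A$ to maximize $v:=\ell(U)=-\ell(V)$, and suppose that $v>0$. Again $A$ and
$B$ are nonempty. Apply Lemma \ref{weights} with $B_1=C$ and $B_2=S$, and
\emph{reverse} both orderings. Then $S$ precedes $C$, and $\kappa_{ab}$ is
decreasing in $a$ and increasing in $b$. Moreover $\kappa_{ac}=1$ and
$K_s=F$, while $K_a\ge1-F$ is increasing on $A$ and $K_c\ge F$ is decreasing
on $C$. Maximality gives $\ell(H_{A''})\ge0\ge\ell(H_{C'})$ for final
segments $A''$ of $A$ and initial segments $C'$ of $C$. Hence
\begin{equation}\label{abel2}
\sum_{a\in A}K_a\ell(H_a)\ge(1-F)v,\qquad
F\ell(qH_S)+\sum_{c\in C}K_c\ell(H_c)\le-Fv .
\end{equation}
Now put $\Delta(w):=\ell(qw)-\ell(w)$. The second relation in (\ref{ra}),
the first in (\ref{rs}) multiplied by $q$, and the first in (\ref{rc}) with
$A'=A$ give respectively
\begin{align*}
K_a\ell(H_a)+K_a\Delta(w_{aC})&\le\sum_{b\in B}\kappa_{ab}\ell(qw_{ab}),\\
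\sum_{a\in A}\kappa_{as}\ell(qw_{as})&\le F\ell(qH_s),\\
\sum_{a\in A}\kappa_{ac}\ell(qw_{ac})&\le K_c\ell(H_c)+(1-K_c)\Delta(w_{Ac}).
\end{align*}
Since $K_a\ge1-F\ge1-K_c$, adding these inequalities gives
$$
\sum_{a\in A}K_a\ell(H_a)\le F\ell(qH_S)+\sum_{c\in C}K_c\ell(H_c).
$$
With (\ref{abel2}) we get $(1-F)v\le-Fv$, again a contradiction. This proves
(\ref{core}).
\qed

\proofof{Theorem \ref{interlace}}
Let $a$ be maximal. Theorem \ref{main} with $S=\emptyset$ and $A=\{a\}$,
together with (\ref{mono}), gives
\begin{equation}\label{sets}
\Phi(P-a,\emptyset)\preceq\Phi(P,\emptyset)\preceq q_n\Phi(P-a,\emptyset).
\end{equation}
Considering only the exponent of $t_1$, we find that for all $k$
$$
\Pr(D_{P-a}\ge k)\le\Pr(D_P\ge k)\le\Pr(D_{P-a}+1\ge k).
$$
The coupling is obtained by applying the two quantile functions to a single
uniform variable. If $a$ is minimal, pass to the dual poset with the
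labeling $n+1-\omega$. Reversal of words then preserves the number of
descents.
\qed

\textsc{Note.} A convex subposet $Q$ of $P$ is obtained from $P$ by
repeatedly deleting maximal and minimal elements. So there is a coupling
with $D_Q\le D_P\le D_Q+\#(P-Q)$.

\section{Comparison with independent trials}\label{sec:trials}

Fix weights $0<\lambda_1\le\lambda_2\le\cdots$. For an order ideal $I$ of
$P$, let $Z_I$ be the value of $\sum_{i\in\Des(\pi)}\lambda_i$ at a uniform
$\pi\in\LL(I)$, and let $\mu(I):=EZ_I$. The choice $\lambda_i=1$ gives the
number of descents, and $\lambda_i=i$ gives the \emph{major index}. For
$\pi\in\LL(P)$ and $1\le i\le n-1$, define
$$
\delta_i(\pi):=\frac{\mu(\{\pi_1,\dots,\pi_{i+1}\})-\mu(\{\pi_1,\dots,\pi_i\})}
{\lambda_i}.
$$
Then
\begin{equation}\label{tele}
\sum_{i=1}^{n-1}\lambda_i\delta_i(\pi)=\mu(P)\qquad\mbox{for every }\pi .
\end{equation}

\begin{theorem}\label{mixture}
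We have $0\le\delta_i(\pi)\le1$. Let $\pi$ be uniform on $\LL(P)$, and given
$\pi$ let $\xi_1,\dots,\xi_{n-1}$ be independent $\{0,1\}$-valued variables
with means $\delta_i(\pi)$. Then for every convex
$\varphi:\mathbb{R}\to\mathbb{R}$,
$$
E\,\varphi(Z_P)\le E\,\varphi(\lambda_1\xi_1+\cdots+\lambda_{n-1}\xi_{n-1}).
$$
\end{theorem}

\proof
The case $n=1$ is trivial, so let $n\ge2$ and $\lambda:=\lambda_{n-1}$. The
idea is to order $M$ at random in such a way that all the terms of
(\ref{recursion}) have the same mean. For a function $f$, define a linear
functional by
$$
\ell_f(t_1^{y_1}t_2^{y_2}\cdots):=
f\Big(\sum_r(\lambda_r-\lambda_{r-1})y_r\Big),\qquad\lambda_0:=0 .
$$
It is increasing if $f$ is, and multiplying the monomial by $q_i$ adds
$\lambda_i$ to the argument of $f$. For an ordering $\sigma$ of $M$ and
$a\in M$, put
$$
G_a^\sigma:=\sum_{b\in M_{<a}}p_{ab}/p_a
=|X_{P-a}(\emptyset,M_{<a})|\,/\,e(P-a)\ \in[0,1].
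$$
The function $g(z):=\varphi(z+\lambda)-\varphi(z)$ is increasing. By
(\ref{diff}) and the first relation of Theorem \ref{main}, both applied to
$P-a$,
\begin{align}
\ell_\varphi\big(\Phi(P-a,M_{<a})\big)
&=\ell_\varphi\big(\Phi(P-a,\emptyset)\big)
+\ell_g\big(X_{P-a}(\emptyset,M_{<a})\big)\nonumber\\
&\le e(P-a)\big[E\varphi(Z_{P-a})+G_a^\sigma\,Eg(Z_{P-a})\big].\label{step}
\end{align}
Equality holds for $\varphi(z)=z$, since $g$ is then constant.

Let $d_a:=(\mu(P)-\mu(P-a))/\lambda$. If $J$ is a nonempty initial segment
of $\sigma$, then $X_P(\emptyset,J)\preceq\Phi(P,\emptyset)$ by Theorem
\ref{main}, with equality for $J=M$. Comparing means by the equality case of
(\ref{step}), we get
\begin{equation}\label{partial}
\sum_{a\in J}p_a(d_a-G_a^\sigma)\ge0,\qquad\mbox{with equality for }J=M .
\end{equation}
It follows that the vector $(d_a)$ is a convex combination of the vectors
$(G_a^\sigma)$. For otherwise there would be real numbers $c_a$ with
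$\sum_ac_ap_a(d_a-G_a^\sigma)<0$ for every $\sigma$. But if $\sigma$ lists
$M$ by decreasing $c_a$, then this sum is nonnegative, by (\ref{partial})
and summation by parts.

In particular $0\le d_a\le1$. Sum (\ref{step}) over $a$ using
(\ref{recursion}), and take the same convex combination over $\sigma$. The
result is
$$
E\varphi(Z_P)\le\sum_{a\in M}p_a\,E\varphi_a(Z_{P-a}),\qquad
\varphi_a(z):=(1-d_a)\varphi(z)+d_a\varphi(z+\lambda).
$$
Each $\varphi_a$ is convex. The event $\pi_n=a$ has probability $p_a$, and
given this event $\delta_{n-1}(\pi)=d_a$ and $\pi_1\cdots\pi_{n-1}$ is
uniform on $\LL(P-a)$. So the theorem follows by induction on $n$.
\qed

For the poset in (\ref{small}) with $\lambda_i=1$ we have
$(d_3,d_4)=(\frac13,\frac12)$. The two vectors $G^\sigma$ are $(\frac23,0)$
and $(0,1)$, so the ordering of $M$ is chosen by a fair coin.

\medskip
\proofof{Theorem \ref{hoeffding}}
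Take $\lambda_i=1$. By (\ref{tele}), given any $\pi$ the sum of the $\xi_i$
is the number of successes in $n-1$ independent trials and has mean
$(n-1)p$. Hoeffding \cite[Theorem 3]{h56} proved that, for a given number of
trials and a given mean, the expectation of a convex function of the number
of successes is greatest when all the success probabilities are equal. Apply
this conditionally on $\pi$, and use Theorem \ref{mixture}.
\qed

\begin{corollary}\label{tails}
With the notation of Theorem \ref{hoeffding},
\begin{equation}\label{pgf}
W_P(z)\le e(P)\,(1-p+pz)^{n-1}\qquad\mbox{for all }z>0 .
\end{equation}
For $p<r<1$,
$$
\Pr\big(D_P\ge(n-1)r\big)\le
\left[\Big(\frac pr\Big)^r\Big(\frac{1-p}{1-r}\Big)^{1-r}\right]^{n-1},
$$
and the same bound holds for $\Pr(D_P\le(n-1)r)$ when $0<r<p$. The major
index of a uniform linear extension of $P$ satisfies, for $x>0$,
$$
\Pr\big(|\maj-E\,\maj|\ge x\big)\le2\exp\Big(-\frac{12x^2}{(n-1)n(2n-1)}\Big).
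$$
\end{corollary}

\proof
Take $\varphi(k)=z^k$ in (\ref{cx}) to get (\ref{pgf}). Then apply Markov's
inequality with $z=r(1-p)/(p(1-r))$, the cases $p=0,1$ being trivial. For
general weights, Theorem \ref{mixture}, (\ref{tele}) and the bound
$Ee^{\theta(\xi-E\xi)}\le e^{\theta^2/8}$ for $\xi\in[0,1]$ (see \cite{h63})
give
$$
E\exp\big(\theta(Z_P-\mu(P))\big)\le
\exp\Big(\frac{\theta^2}{8}\sum_{i=1}^{n-1}\lambda_i^2\Big).
$$
Set $\lambda_i=i$ and use Markov's inequality with
$\theta=\pm4x/\sum_{i<n}i^2$.
\qed

\section{A lower bound for the coefficients}\label{sec:valley}

\proofof{Theorem \ref{valley}}
We prove by induction on $n$ that for every $S\subseteq M$ the inequality
holds for the exponent $D$ of $t_1$ in the distribution $\Phi(P,S)/e(P)$.
For $n=1$ this exponent is constant, and the right side vanishes.

Let $n\ge2$. Write (\ref{recursion}) as $\Phi(P,S)=\sum_{a\in M}Y_a$, where
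$Y_a=q_nH_a$ for $a\in S$, $Y_a=H_a$ otherwise, and $H_a=\Phi(P-a,M_{<a})$.
Theorem \ref{main} says that $H_a\preceq\Phi(P,M_{<a})$ and
$\Phi(P,M_{<a}\cup\{a\})\preceq q_nH_a$. With (\ref{mono}) this gives
$$
\begin{array}{lll}
H_a\preceq\Phi(P,S), & \Phi(P,S)\preceq q_n\Phi(P,\emptyset)\preceq q_n^2H_a
& \mbox{ if }a\in S,\\[.3em]
H_a\preceq q_n\Phi(P,\emptyset)\preceq q_n\Phi(P,S), &
\Phi(P,S)\preceq q_nH_a & \mbox{ if }a\notin S .
\end{array}
$$
In both cases $Y_a\preceq q_n\Phi(P,S)$ and $\Phi(P,S)\preceq q_nY_a$.

Let $u,h,v$ be the probabilities that $D<k$, $D=k$ and $D>k$, and let
$u_a,h_a,v_a$ be the corresponding probabilities for $Y_a$. Averaging the
latter with the weights $p_a$ gives the former. The relations just proved
imply $u_a\le u+h$ and $v_a\le v+h$. Hence
$$
0\le\sum_ap_a(u+h-u_a)(v+h-v_a)=h^2-uv+\sum_ap_au_av_a .
$$
Put $\gamma_n:=\sqrt{2/n}$. By induction $h_a\ge\gamma_{n-1}u_av_a$, so
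$h\ge\gamma_{n-1}(uv-h^2)$. Suppose that $h<\gamma_nuv$. Since $uv\le1/4$,
we then have $h^2\le uv/(2n)$, and so
$$
h\ge\gamma_{n-1}\Big(1-\frac1{2n}\Big)uv
\ge\gamma_{n-1}\sqrt{1-\frac1n}\;uv=\gamma_nuv ,
$$
a contradiction.
\qed

\textsc{Note.} Theorem \ref{interlace} says that
$W_{P-a}\preceq W_P\preceq zW_{P-a}$. If these relations held in the
stronger likelihood ratio order, then $W_P$ would precede $zW_P$ in that
order, which is the log-concavity conjecture. The proof of Theorem
\ref{main} does not give this. It relies on (\ref{fish}) and on the fact
that $|H_m|$ and $|w_{ab}|$ do not depend on the ordering of $M$, whereas
the individual coefficients do. The argument also leaves open the case of
labelings that are not natural, and whether $n-1$ in Theorem
\ref{hoeffding} can be lowered to the degree of $W_P$, as it can when the
zeros are real.

\section{Lattice points and plane partitions}\label{sec:points}

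The volume of the order polytope of $P$ is $e(P)/n!$, and its Ehrhart
polynomial is $N_P(x)=c_nx^n+c_{n-1}x^{n-1}+\cdots$. For $n\ge2$ put
$$
\alpha:=\frac{c_{n-1}}{n\,c_n},\qquad
\beta:=\frac{c_{n-2}}{\binom n2c_n}.
$$
Comparing coefficients in (\ref{count}) gives, as in \cite[\S3]{braun},
\begin{equation}\label{moments}
ED_P=\frac{n+1}2-\alpha,\qquad \Var\,D_P=\frac{n+1}{12}+\beta-\alpha^2 .
\end{equation}
So the number $p$ of Theorem \ref{hoeffding} is determined by $c_n$ and
$c_{n-1}$, that is, by the volume and the lattice surface area.

\begin{corollary}\label{points}
Let $P$ have $n\ge2$ elements, and let $x$ be a nonnegative integer.

{\rm(a)} If $a$ is maximal or minimal in $P$, then
$$
\sum_{j=0}^{x-1}\frac{N_{P-a}(j)}{e(P-a)}\ \le\ \frac{N_P(x)}{e(P)}\ \le\
\sum_{j=0}^{x}\frac{N_{P-a}(j)}{e(P-a)} .
$$

{\rm(b)} The first two coefficients of $N_P$ bound all its values:
$$
N_P(x)\le e(P)\sum_{k=0}^{n-1}\binom{n-1}kp^k(1-p)^{n-1-k}\binom{x+n-k}n .
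$$

{\rm(c)} The first three coefficients satisfy
$$
\beta\le\alpha^2-\frac{(\alpha-1)^2}{n-1}+\frac{n-2}6 .
$$
\end{corollary}

\proof
Let $f(k)$ be the number of vectors of $n$ nonnegative integers with sum at
most $x-k$, so $f(k)=\binom{x+n-k}n$ for $0\le k\le n$. Then
$f(k)-f(k+1)$ counts the vectors with sum exactly $x-k$, so $f$ is
decreasing and convex. By (\ref{count}), $N_P(x)=e(P)Ef(D_P)$. Summing
(\ref{count}) for $P-a$ over $j$ shows that the outer expressions in (a) are
$Ef(D_{P-a}+1)$ and $Ef(D_{P-a})$. So (a) follows from Theorem
\ref{interlace}, and (b) from Theorem \ref{hoeffding}. Part (c) is the
inequality $\Var\,D_P\le(n-1)p(1-p)$ rewritten by means of (\ref{moments}).
\qed

If $P$ is the diagram of a shape or a skew shape, then $e(P)$ is the number
of standard Young tableaux, and $N_P(x)$ is the number of plane partitions
of that shape with positive parts at most $x+1$. These are the numbers that
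Pitman and Stanley \cite[\S5]{ps} relate to the lattice points of their
polytope and its generalizations. Corollary \ref{points} applies to every
such shape, including the skew shapes of \cite{tworow} for which $W_P$ has
nonreal zeros.

\end{document}
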